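# Approximation of granular differential games by the master equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed-loop Nash equilibria of stochastic differential games whose players carry arbitrary weights and interact through the weighted empirical measure of their states. We assume smooth data and a classical solution of the master equation. Once the largest weight is below a fixed threshold, the Nash system satisfies derivative estimates of every order that do not involve the number of players. The value of a player then differs from the master field by at most a constant times her own weight plus the Herfindahl index, and this rate is sharp. We next show that a merger of two players changes the values of the others by at most a constant times the change in this index. Hence all but the largest players can be replaced by a continuum, with an error bounded by their contribution to the index. The estimates also give existence and uniqueness for countably many players. For monotone games, the results hold on any time horizon, with or without common noise.

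## 1. Introduction

Mean field games (Lasry and Lions 2007; Huang, Malhamé and Caines 2006) replace a game with many players by a game with a continuum of them. They are used to model industries and markets, where the participants are numerous but far from equal. Firm sizes, for instance, roughly follow Zipf's law (Axtell 2001). Gabaix (2011) showed that the aggregate fluctuations of such a *granular* economy are governed by its Herfindahl index $h$, the sum of the squared market shares. This index can be much larger than the inverse of the number $N$ of firms. It is natural to ask whether $h$ also governs the accuracy of the mean field approximation.

For players of equal size, Cardaliaguet, Delarue, Lasry and Lions (2019) proved that the closed-loop Nash system converges at rate $1/N$ whenever the master equation has a classical solution. They identified the lack of estimates on the Nash system as the main obstacle. Cirant and Redaelli (2024) obtained such estimates for nonsymmetric semimonotone games in which each player's influence on another's cost is $O(1/N)$. Cirant, Jackson and Redaelli (2025) allow stronger interactions. In our setting their weak interaction condition requires $Nh^2$ to be small, which excludes Zipf's law, and they ask, for games on networks, whether a condition of this type can be relaxed. At the opposite extreme lie games with a major player. Their convergence was proved by Cardaliaguet, Cirant and Porretta (2020), given a classical solution of the corresponding master system. Well-posedness of such games is known for short horizons (Cardaliaguet, Cirant and Porretta 2023), and under monotonicity when the noise of the major player is large (Delarue and Mou 2025). Nonlinear Nash systems with infinitely many players have been solved for short horizons (Redaelli 2024). We know of no estimate, on an arbitrary horizon, that covers general weights uniformly in $N$. The difficulty is that one large player moves the drifts of arbitrarily many small ones. The Euclidean Lipschitz constant of the equilibrium drift is then of order $\sqrt{Nh}$, and the usual dimension-free parabolic estimates are lost.

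We make two contributions. The first is to settle the convergence problem for general weights. Player $i$, of weight $\lambda_i$, is described by the master field up to an error of order $\lambda_i+h$, whatever the number of players. The proof gives pointwise bounds on all derivatives of the Nash system, and these extend to countably many players. The second is a bound on the effect of a merger. Summed along successive splittings, it yields the limit of games with several major players, with a rate, on any horizon and for fixed noise, provided that their weights are below a threshold.

Comparing the Nash system with the projected master field is the method of Cardaliaguet et al. (2019). Bernstein's method was applied to related systems by Cardaliaguet, Cirant and Porretta (2023) and by Cirant and Redaelli (2024). The new ingredients here are norms that track the weight of every differentiated player, an energy weighted by the sizes of the players, and the comparison of a game with its refinements.

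Section 2 describes the games and the master equation. Section 3 states the general results, and Section 4 applies them to monotone games and shows that the rate is sharp. The appendices contain the auxiliary lemmas and the proofs.

## 2. General setting

We write $\mathbb T=\mathbb R^d/\mathbb Z^d$, and $\mathcal P$ for the set of probability measures on $\mathbb T$, with the Wasserstein distance $W_1$. Configurations are denoted by $\mathbf x=(x_1,\dots,x_N)$. The gradient and Laplacian in $x_j$ are $D_j$ and $\Delta_j$, and $D$ is the full gradient. The symbol $|\cdot|$ is the Euclidean norm and $\|\cdot\|_\infty$ is its supremum over the space variables. The horizon $T>0$ and the common noise intensity $\beta\ge0$ are fixed.

### 2.1. Main definitions

**Definition 2.1** (Weights). A *weight vector* $\lambda$ is a sequence of positive numbers with sum one. It has finite length $N$ unless stated otherwise. We set
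$$\eta=\max_j\lambda_j,\qquad h=\sum_j\lambda_j^2,\qquad \mu=\mu_{\mathbf x}=\sum_j\lambda_j\delta_{x_j}.$$
Note that $\eta^2\le h\le\eta$.

**Definition 2.2** (Smooth functions of a measure). Let $\phi(t,z,m)$ be continuous on $[0,T]\times\mathbb T^a\times\mathcal P$. Its *flat derivative*, when it exists, is the continuous function $\partial\phi(t,z,m,y)$ that vanishes at $y=0$ and satisfies
$$\phi(m')-\phi(m)=\int_0^1\!\!\int\partial\phi\big(m+s(m'-m),y\big)\,(m'-m)(\mathrm dy)\,\mathrm ds .$$
We put $D_m\phi=D_y\partial\phi$ and $D^2_{mm}\phi=D_m(D_m\phi)$. We call $\phi$ *smooth* if every finite succession of flat derivatives and derivatives in the torus variables exists and is continuous.

The definition gives the chain rule
$$D_j\big[\phi(\mu_{\mathbf x})\big]=\lambda_j\,D_m\phi(\mu_{\mathbf x},x_j).\tag{2.1}$$
The data of the game are a Hamiltonian $H(x,p)$ and two costs $F(x,m)$ and $G(x,m)$.

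**Definition 2.3** (Nash system). Let $\mathcal A=\sum_j\Delta_j+\beta\sum_{j,k}\operatorname{Tr}D_jD_k$. For a family $v=(v^i)$ of functions of $(t,\mathbf x)$, set $b_v^j=H_p(x_j,D_jv^j)$ and
$$\mathcal N(v)^i=-\partial_tv^i-\mathcal Av^i+H(x_i,D_iv^i)+\sum_{j\ne i}b_v^j\cdot D_jv^i-F(x_i,\mu).$$
The *Nash system* with weights $\lambda$ is
$$\mathcal N(v)^i=0,\qquad v^i(T,\mathbf x)=G(x_i,\mu)\qquad\text{for all } i.\tag{2.2}$$

Suppose that $H(x,p)=\sup_a\{-a\cdot p-\ell(x,a)\}$. Player $i$ controls $\mathrm dX^i=a^i\,\mathrm dt+\sqrt2\,\mathrm dB^i+\sqrt{2\beta}\,\mathrm dW$, and pays the running cost $\ell+F$ and the terminal cost $G$. The feedbacks $a^i=-b_v^i$ then form a closed-loop Nash equilibrium with values $v^i$. Each player accounts for her own mass in $\mu$.

For fixed $N$ and smooth data, (2.2) is a semilinear uniformly parabolic system on a torus. It has a maximal smooth solution backward from $T$, which continues as long as its gradient stays bounded (Taylor 2011, Chapter 15).

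*Example 1* (Equal weights). If $\lambda_j=1/N$, then $\eta=h=1/N$.

*Example 2* (Power laws). Let $\lambda_j$ be proportional to $j^{-s}$ for $j\le N$. For $1/2<s<1$ we have $h\asymp N^{2s-2}$. Zipf's law is the case $s=1$, where $\eta\asymp1/\log N$ and $h\asymp1/\log^2N$. In both cases $\eta\to0$, but $Nh^2\to\infty$ as soon as $s>3/4$.

### 2.2. Statement of the problem

The master equation for $U(t,x,m)$ is
$$\begin{aligned}
&-\partial_tU-(1+\beta)\Delta_xU+H(x,D_xU)-\int\big[(1+\beta)\operatorname{div}_yD_mU+2\beta\operatorname{div}_xD_mU\big]\,m(\mathrm dy)\\
&\quad-\beta\iint\operatorname{Tr}D^2_{mm}U\,m(\mathrm dy)\,m(\mathrm dy')+\int D_mU\cdot H_p\big(y,D_xU(t,y,m)\big)\,m(\mathrm dy)=F,
\end{aligned}\tag{2.3}$$
with $U(T)=G$. We work under two assumptions.

**(H)** The Hamiltonian is $C^\infty$ on $\mathbb T\times\mathbb R^d$, and $F$ and $G$ are smooth.

**(M)** Equation (2.3) has a classical solution. That is, $U$, $\partial_tU$, $D_xU$, $D_x^2U$, $D_mU$, $D_xD_mU$, $D_yD_mU$ and $D^2_{mm}U$ exist and are continuous.

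Our aim is to compare $v^i$ with
$$u^i(t,\mathbf x)=U(t,x_i,\mu_{\mathbf x}),$$
with constants that depend neither on $N$ nor on $\lambda$. We need more derivatives of $U$ than (M) provides, and they turn out to exist automatically.

**Proposition 2.4.** *Under (H) and (M), the function $U$ is smooth.*

We prove this in Appendix B.1 from estimates on the games with equal weights. Obtaining the regularity of $U$ from finite games goes back to a programme of Lions; see Jackson and Mészáros (2026). A different bootstrap, for short horizons, is given by Mou, Zhang and Zhou (2026).

### 2.3. The master field as an approximate solution

Write $q(x)=D_xU(t,x,\mu)$ and $P(x,y)=D_mU(t,x,\mu,y)$. By (2.1),
$$D_ju^i=\mathbf 1\{j=i\}\,q(x_i)+\lambda_jP(x_i,x_j).$$
Differentiate once more and subtract (2.3). The terms carrying $\beta$ cancel exactly, and we obtain
$$\begin{aligned}
\mathcal N(u)^i={}&-2\lambda_i(\operatorname{div}_xP)(x_i,x_i)-\sum_j\lambda_j^2\operatorname{Tr}D^2_{mm}U(t,x_i,\mu,x_j,x_j)\\
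&+H(x_i,D_iu^i)-H(x_i,q(x_i))-\lambda_i\,b_u^i\cdot P(x_i,x_i)\\
&+\sum_j\lambda_j\big[b_u^j-H_p(x_j,q(x_j))\big]\cdot P(x_i,x_j).
\end{aligned}\tag{2.4}$$
Since $D_ju^j-q(x_j)=\lambda_jP(x_j,x_j)$, Taylor's formula puts this in the form
$$\mathcal N(u)^i=\lambda_i\,\phi_{\lambda_i}(t,x_i,\mu)+\sum_j\lambda_j^2\,\psi_{\lambda_j}(t,x_i,x_j,\mu).\tag{2.5}$$
Under (M), the functions $\phi_s$ and $\psi_s$ are bounded and continuous, uniformly in $s\in[0,1]$. If $U$ is smooth, the same holds for all their derivatives in the space and measure variables. The residual is thus $O(\lambda_i+h)$. What has to be proved is that the Nash system is stable, uniformly in the weights.

## 3. Main results in the general setting

### 3.1. Additional notation

For a multi-index $\alpha=(\alpha_1,\dots,\alpha_N)$ with $\alpha_j\in\mathbb N^d$, let $[\alpha]=\{j:\alpha_j\neq0\}$ be the set of differentiated players. In the statements below, $\eta_0$, $C$ and $C_r$ depend only on $d,T,\beta,H,F,G,U$ and, for $C_r$, on $r$. Assumptions (H) and (M) are in force.

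### 3.2. Bound of the approximation error

**Theorem 3.1.** *There is $\eta_0>0$ such that, for every $N$ and every weight vector with $\eta<\eta_0$, the Nash system has a unique classical solution on $[0,T]$. It is smooth in $\mathbf x$, and for all $r$, all $i$ and all $|\alpha|\le r$,*
$$|D^\alpha v^i|\le C_r\prod_{j\in[\alpha]\setminus\{i\}}\lambda_j,\tag{3.1}$$
$$|D^\alpha(v^i-u^i)|\le C_r\Big(h+\sum_{j\in[\alpha]\cup\{i\}}\lambda_j\Big)\prod_{j\in[\alpha]\setminus\{i\}}\lambda_j.\tag{3.2}$$
*In particular,*
$$|v^i(t,\mathbf x)-U(t,x_i,\mu)|+|D_iv^i(t,\mathbf x)-D_xU(t,x_i,\mu)|\le C(\lambda_i+h).\tag{3.3}$$

See Appendix B.2 for the proof. Averaging (3.3) with the weights $\lambda_i$ gives an error of at most $2Ch$.

*Remark 3.2.* The trajectories obey the same bound. Let $\bar X$ have the same initial condition and noises as the equilibrium $X$, and drifts $-H_p(\bar X^i,D_xU(t,\bar X^i,\mu_{\bar X}))$. By (3.3), the distances $\rho_i=|X^i-\bar X^i|$ satisfy
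$$\rho_i(t)\le C\int_0^t\Big(\rho_i+\sum_j\lambda_j\rho_j+\lambda_i+h\Big)\mathrm ds.$$
Gronwall's lemma, applied first to $\sum_j\lambda_j\rho_j$ and then to $\rho_i$, gives $\sup_t\rho_i\le C(\lambda_i+h)$ almost surely.

### 3.3. Mergers, major players and infinite games

The next result compares two finite games directly.

**Theorem 3.3.** *Let $\lambda'$ have length $N+1$, and let $\lambda$ be obtained by replacing its last two weights by their sum. Assume that $\eta(\lambda)<\eta_0$, and let $v'$ and $v$ be the corresponding solutions. Then, for all $i<N$,*
$$|v^i(t,\mathbf x)-v'^i(t,\mathbf x,x_N)|\le C\big(h(\lambda)-h(\lambda')\big)=2C\lambda'_N\lambda'_{N+1}.$$

The proof is in Appendix B.3. The bound is a difference of Herfindahl indices, so it can be summed along any sequence of splittings. This allows us to keep the large players and dissolve only the others.

**Corollary 3.4.** *Let $I$ be a finite set of players, with weights in $(0,\eta_0)$ of total mass $1-\kappa<1$. For each $i\in I$ there is a function $V^i(t,\mathbf x_I,\nu)$, defined for all measures $\nu$ of mass $\kappa$ and $C$-Lipschitz in $\nu$ for $W_1$, with the following property. For every completion of $I$ into a finite game with $\eta<\eta_0$,*
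$$\Big|v^i(t,\mathbf x)-V^i\Big(t,\mathbf x_I,\sum_{j\notin I}\lambda_j\delta_{x_j}\Big)\Big|\le C\sum_{j\notin I}\lambda_j^2 .\tag{3.4}$$
*The constant does not depend on $I$.*

*Proof.* Fix $t$, $\mathbf x_I$ and a finitely supported $\nu$. Call a *representation* of $\nu$ any finite list of weights below $\eta_0$ and positions $(\lambda_j,x_j)_{j\notin I}$ with $\sum_{j\notin I}\lambda_j\delta_{x_j}=\nu$. Its index is $\sum_{j\notin I}\lambda_j^2$.

Two representations $\lambda$ and $\tilde\lambda$ have a common refinement: at an atom $x$, use the weights $\lambda_j\tilde\lambda_k/\nu(\{x\})$ over the pairs of players located at $x$. It is reached from either one by finitely many splittings. By Theorem 3.3, the two values of $v^i$ therefore differ by at most $C$ times the sum of the two indices. So $v^i$ has a limit $V^i$ as the index tends to zero, and (3.4) holds.

Given two finitely supported measures, split the atoms of an optimal coupling finely. This produces representations of both with the same weights. Then (3.1) with $|\alpha|=1$ gives the Lipschitz bound, and $V^i$ extends to all $\nu$ by density. ∎

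Thus $V^i$ is the limiting value for the major players $I$ facing a continuum $\nu$. We define it by this limit and do not derive its equation here.

**Theorem 3.5.** *Let $\lambda$ be an infinite weight vector with $\eta<\eta_0$. Then (2.2) has a solution on $[0,T]\times\mathbb T^{\mathbb N}$ that satisfies (3.1)–(3.3), all series in (2.2) being absolutely convergent. It is unique among the families that are continuous together with $\partial_tv^i$, $D_jv^i$ and $D_jD_kv^i$, and that satisfy (3.1) for $r=2$ with some constant.*

Appendix B.4 contains the proof.

## 4. Application to monotone games

Assumption (M) is known to hold under the following condition.

**(L)** All derivatives of $H$ of order at least one are bounded, and $H_{pp}$ is positive definite. Moreover, for $\Phi=F$ and $\Phi=G$,
$$\int\big(\Phi(x,m)-\Phi(x,m')\big)\,(m-m')(\mathrm dx)\ge0\qquad\text{for all } m,m'\in\mathcal P.$$

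Under (H) and (L), the master equation has a classical solution for every $T>0$ and $\beta\ge0$ (Cardaliaguet et al. 2019, Theorem 2.4.5).

**Corollary 4.1.** *Under (H) and (L), the results of Section 3 hold on every horizon. Moreover, for every finite weight vector, with no restriction on $\eta$,*
$$|v^i(t,\mathbf x)-U(t,x_i,\mu)|\le C(\lambda_i+h).$$

*Proof.* Only the case $\eta\ge\eta_0$ is left. Since $H_p$ is bounded, the nonlinearity in (2.2) grows at most linearly in the gradient, so the solution is global. The maximum principle gives $|v^i|\le\|G\|_\infty+T(\|F\|_\infty+\|H(\cdot,0)\|_\infty)$. It remains to note that $h\ge\eta_0^2$. ∎

Under Zipf's law, the weighted average error is therefore $O(1/\log^2N)$. By Corollary 3.4, keeping the $K$ largest players as major players reduces their error to $O(1/(K\log^2N))$.

Neither term of the rate $\lambda_i+h$ can be improved, for any admissible weights.

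**Proposition 4.2.** *Let $d=1$, let $H$ satisfy (H) and (L), and take $F=0$ and*
$$G(x,m)=\int\cos2\pi(x-y)\,m(\mathrm dy)+\iint\cos2\pi(y-y')\,m(\mathrm dy)\,m(\mathrm dy').$$
*These data satisfy (H) and (L). There is $\tau\in(0,T]$ such that, for every finite weight vector with $\eta<\eta_0$ and every $i$,*
$$v^i(T-\tau,\mathbf 0)-U(T-\tau,0,\delta_0)\ge4\pi^2\tau\,(\lambda_i+h).$$

The proof is given in Appendix C. The threshold $\eta_0$ depends on the data and on $T$. We do not know whether the derivative bounds (3.1) survive above it for monotone games.

## Appendix A. Useful lemmas

In this appendix $N$ is finite and functions are defined on $[t_0,T]\times\mathbb T^N$. Constants never depend on $N$ or $t_0$. For a continuous drift $b$, let $L=-\partial_t-\mathcal A+b\cdot D$. We write $L_v$ when $b=b_v$. Every $z\in C^{1,2}$ satisfies
$$L(z^2)\le2z\,Lz-2|Dz|^2.\tag{A.1}$$

The first lemma replaces the Euclidean estimates. It requires no regularity of $b$.

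**Lemma A.1.** *Let $\omega_j\ge0$ with $\sum_j\omega_j\le K$. Suppose that $z^1,\dots,z^N\in C^{1,2}$ satisfy*
$$|Lz^i|\le g(t)+K|D_iz^i|+\sum_j\omega_j|D_jz^j|\qquad\text{for all } i.$$
*Then, with $C=C(K,T)$,*
$$\max_i\|z^i(t)\|_\infty^2\le C\Big(\max_i\|z^i(T)\|_\infty^2+\int_t^Tg^2\Big).$$

*Proof.* Fix $i$ and let $\varpi_l=\omega_l+\mathbf 1\{l=i\}$, whose total mass is at most $M=K+1$. Put $Q=\sum_l\varpi_l(z^l)^2$ and $Y=\sum_l\varpi_l|D_lz^l|^2$. By (A.1) and the Cauchy–Schwarz inequality,
$$LQ\le2g\sqrt{MQ}+2K\sqrt{QY}+2\sqrt{MQ}\sqrt{KY}-2Y\le g^2+CQ.$$
Apply the maximum principle and use $(z^i)^2\le Q$. ∎

The second lemma is standard. It is used only for equal weights.

**Lemma A.2.** *Let $b$ be $K$-Lipschitz in $\mathbf x$ for the Euclidean norm, and let $z\in C^{1,2}$. Then, with $C=C(K,T)$,*
$$\|Dz(t)\|_\infty\le C\|Dz(T)\|_\infty+C\int_t^T(s-t)^{-1/2}\|Lz(s)\|_\infty\,\mathrm ds.$$

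*Proof.* Mollifying $b$ preserves $K$ and changes $Lz$ by a uniformly small amount, so we may take $b$ smooth. If $L\zeta=0$ on $[t_0,s]$, then $L|D\zeta|^2\le2K|D\zeta|^2$. Together with (A.1), this shows that
$$e^{-2K(s-t)}|D\zeta|^2\qquad\text{and}\qquad(s-t)\,e^{-2K(s-t)}|D\zeta|^2+\zeta^2/2$$
are subsolutions. Hence $\|D\zeta(t)\|_\infty$ is bounded both by $C\|D\zeta(s)\|_\infty$ and by $C(s-t)^{-1/2}\|\zeta(s)\|_\infty$. Duhamel's formula concludes. ∎

We now introduce the weighted norms. Let $\theta\in(0,1]^N$ with $\sum_j\theta_j\le3$, and let $e\in(0,\infty)^N$. The vector $\theta$ measures the influence of each player, and $e$ the error in her equation. For a set $I$ of players, put
$$\Theta_I(\alpha)=\prod_{j\in[\alpha]\setminus I}\theta_j,\qquad E_I(\alpha)=\sum_j\theta_je_j+\sum_{j\in[\alpha]\cup I}e_j,$$
and write $\Theta_i$ and $E_i$ when $I=\{i\}$. For a family $w$ at a fixed time, define
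$$\|w\|_r=\max_{i,\,|\alpha|\le r}\frac{\|D^\alpha w^i\|_\infty}{\Theta_i(\alpha)},\qquad\|w\|_{r,e}=\max_{i,\,|\alpha|\le r}\frac{\|D^\alpha w^i\|_\infty}{\Theta_i(\alpha)E_i(\alpha)}.$$
If $\theta=\lambda$ and $\phi$ is smooth, then (2.1) and induction on $|\alpha|$ give
$$\big|D^\alpha[\phi(t,\mathbf x_I,\mu)]\big|\le C(\phi,|\alpha|)\,\Theta_I(\alpha).\tag{A.2}$$
Indeed, the first derivative in a variable $x_j$ with $j\notin I$ produces a factor $\lambda_j$ and a smooth function of $(\mathbf x_{I\cup\{j\}},\mu)$.

Next we differentiate the Nash operator. Fix $i$ and $1\le|\alpha|\le r$. Let $\pi_j=\theta_j+\mathbf 1\{j\in[\alpha]\cup\{i\}\}$, so that
$$\sum_j\pi_j\le r+4,\qquad\sum_j\pi_je_j=E_i(\alpha).\tag{A.3}$$
For $j\ne i$, the Leibniz and Faà di Bruno formulas write $D^\alpha(b_v^j\cdot D_jv^i)$ as a sum of at most $C_r$ monomials
$$\Phi(x_j,D_jv^j)\,(D^{\gamma_0}D_jv^i)\prod_{s=1}^l(D^{\gamma_s}D_jv^j).\tag{A.4}$$
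Here $\Phi$ is a partial derivative of $H$, and each factor stands for one component. The multi-indices satisfy $\gamma_s\neq0$ for $s\ge1$, and $\sum_{s\ge0}\gamma_s\le\alpha$ with equality outside block $j$. Likewise, $D^\alpha H(x_i,D_iv^i)$ is a sum of such monomials with $j=i$ and without the factor indexed by $\gamma_0$.

Replace each derivative of $v$ in (A.4) by the weight $\Theta$ that the norm attaches to it. Every index in $([\alpha]\cup\{j\})\setminus\{i\}$ contributes its $\theta$ at least once, and $\theta\le1$. Therefore
$$\text{the product of these weights is at most }\pi_j\Theta_i(\alpha).\tag{A.5}$$
The same count gives, for $j\neq i$ and every $\alpha$,
$$\theta_j\Theta_j(\alpha)\le\big(\theta_j+\mathbf 1\{j\in[\alpha]\}\big)\,\Theta_i(\alpha).\tag{A.6}$$
Isolating the monomials that contain a derivative of order $|\alpha|+1$, we get
$$D^\alpha\mathcal N(v)^i=L_vD^\alpha v^i+\sum_{j\ne i}c_v^{ij}\cdot D_jD^\alpha v^j+R^i_\alpha(v)-D^\alpha[F(x_i,\mu)].\tag{A.7}$$
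Here $c_v^{ij}=H_{pp}(x_j,D_jv^j)D_jv^i$, so that $|c_v^{ij}|\le C\theta_j$ when $\|v\|_1$ is bounded. The remainder $R^i_\alpha(v)$ collects the monomials involving only derivatives of order at most $|\alpha|$.

**Lemma A.3.** *Take $\theta=\lambda$. Let $v$ be a smooth solution of (2.2) on $[t_0,T]$ with $\|v\|_1\le K$ and $|D_kD_jv^j|\le K(\lambda_k+\mathbf 1\{k=j\})$ for all $j,k$. Then $\|v\|_r+\|\partial_tv\|_r\le C(r,K)$ for every $r$.*

*Proof.* Let $|\alpha|=r\ge2$, and suppose that $\|v\|_{r-1}$ is bounded. If $r\ge3$, a monomial of $R^i_\alpha(v)$ has at most one factor of order $r$. If $r=2$, the factors with $s\ge1$ are controlled by the hypothesis, and only the factor indexed by $\gamma_0$ remains. In both cases (A.3) and (A.5) give
$$|R^i_\alpha(v)|\le C\,\Theta_i(\alpha)(1+\|v\|_r).$$
By (A.2), (A.6) and (A.7), the functions $z^i=D^\alpha v^i/\Theta_i(\alpha)$ satisfy the hypothesis of Lemma A.1, with $g=C(1+\|v\|_r)$ and $\omega_j=C(\theta_j+\mathbf 1\{j\in[\alpha]\})$. Hence
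$$\|v(t)\|_r^2\le C+C\int_t^T\|v(s)\|_r^2\,\mathrm ds,$$
and Gronwall's lemma completes the induction.

Adding one derivative in $x_j$ to $\alpha$ multiplies $\Theta_i(\alpha)$ by at most $\pi_j$. By (A.3), this gives $\|\mathcal Av\|_r\le C\|v\|_{r+2}$. The bound on $\partial_tv$ now follows from the equation and (A.5). ∎

**Lemma A.4** (Stability). *Let $r\ge0$. Let $u$ and $v$ be any two families whose space derivatives of order at most $r$ are $C^{1,2}$, with $\|v\|_{\max(r,1)}\le K$ and $\|u\|_{r+1}\le K$. Put $w=v-u$ and $f=\mathcal N(v)-\mathcal N(u)$. Then*
$$\|w(t)\|_{r,e}^2\le C\Big(\|w(T)\|_{r,e}^2+\int_t^T\|f(s)\|_{r,e}^2\,\mathrm ds\Big),$$
*where $C$ depends only on $r,K,d,T$ and $H$.*

*Proof.* For $\alpha=0$, we have
$$L_vw^i=f^i-\big[H(x_i,D_iv^i)-H(x_i,D_iu^i)-b_v^i\cdot D_iw^i\big]-\sum_{j\ne i}(b_v^j-b_u^j)\cdot D_ju^i.\tag{A.8}$$
Thus $|L_vw^i|\le|f^i|+C|D_iw^i|+C\sum_{j\ne i}\theta_j|D_jw^j|$.

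For $1\le|\alpha|\le r$, subtract (A.7) for $u$ from (A.7) for $v$. This gives
$$\begin{aligned}
L_vD^\alpha w^i+\sum_{j\ne i}c_v^{ij}\cdot D_jD^\alpha w^j={}&D^\alpha f^i-\big[R^i_\alpha(v)-R^i_\alpha(u)\big]\\
&-\sum_j(b_v^j-b_u^j)\cdot D_jD^\alpha u^i-\sum_{j\ne i}(c_v^{ij}-c_u^{ij})\cdot D_jD^\alpha u^j.
\end{aligned}$$
Expand the differences on the right by changing one factor of (A.4) at a time. Each resulting term with index $j$ contains exactly one derivative of $w^i$ or $w^j$. That derivative has order at most $r$ and involves only players in $[\alpha]\cup\{j\}$, so its error weight is at most $E_i(\alpha)+e_j$. The other factors are controlled by $K$. By (A.5), the term is at most
$$C\,\pi_j\,\Theta_i(\alpha)\big(E_i(\alpha)+e_j\big)\|w\|_{r,e}.$$
By (A.3), the sum over $j$ is at most $C\,\Theta_i(\alpha)E_i(\alpha)\|w\|_{r,e}$.

In both cases, (A.6) and the inequality $E_i(\alpha)\ge E_\emptyset(\alpha)$ show that $z^i=D^\alpha w^i/(\Theta_i(\alpha)E_i(\alpha))$ satisfies the hypothesis of Lemma A.1, with
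$$g=C\big(\|f\|_{r,e}+\|w\|_{r,e}\big),\qquad\omega_j=C\big(\theta_j+\mathbf 1\{j\in[\alpha]\}\big)\frac{E_j(\alpha)}{E_\emptyset(\alpha)}.$$
We have $E_j(\alpha)=E_\emptyset(\alpha)$ for $j\in[\alpha]$, and $E_j(\alpha)=E_\emptyset(\alpha)+e_j$ otherwise. Since $\sum_j\theta_je_j\le E_\emptyset(\alpha)$, it follows that $\sum_j\omega_j\le C(r+4)$. Lemma A.1 and Gronwall's lemma give the result. ∎

With $r=0$, Lemma A.4 shows that classical solutions of (2.2) are unique for finite $N$. In particular, they are equivariant under relabelling of the players.

## Appendix B. Bounds of the approximation error

### B.1. Proof of Proposition 2.4

Take $\theta_j=\lambda_j=1/N$, with $N$ large. By (M) and (2.5), $u$ is $C^{1,2}$, $\|u\|_1\le C$ and $|\mathcal N(u)^i|\le C/N$. Also $|D_kb_u^j|\le C(1/N+\mathbf 1\{k=j\})$. The row and column sums of $Db_u$ are bounded, so Lemma A.2 applies to $L_u$ uniformly in $N$.

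*First derivatives.* Let $v$ be the maximal solution, $w=v-u$ and $\delta(t)=\max_i\|Dw^i(t)\|_\infty$. Then
$$L_uw^i=-\mathcal N(u)^i-\big[H(x_i,D_iv^i)-H(x_i,D_iu^i)-b_u^i\cdot D_iw^i\big]-\sum_{j\ne i}(b_v^j-b_u^j)\cdot D_jv^i.$$
As long as $\delta\le N^{-1/2}$, we have $\sum_{j\ne i}|D_jv^i|\le C+\sqrt N\delta\le C$, and hence $|L_uw^i|\le C/N+C\delta$. Lemma A.2 and the singular Gronwall lemma give $\delta\le C/N$. For large $N$ this improves the assumed bound. Since $\delta(T)=0$, the solution exists on $[0,T]$. Using also the maximum principle,
$$|w^i|+|Dw^i|+|b_v^i-b_u^i|\le C/N,\qquad\|v\|_1\le C.\tag{B.1}$$

*Second derivatives.* Let $\sigma(t)$ be the maximum of $\|D_jD^\alpha v^i(t)\|_\infty/\Theta_i(\alpha)$ over all $i$, all $j$ and all $|\alpha|=1$. For $|\alpha|=1$, (A.5)–(A.7) give $|L_vD^\alpha v^i|\le C\Theta_i(\alpha)(1+\sigma)$. By (B.1), the same bound holds with $L_u$ in place of $L_v$. By (A.2), $\|DD^\alpha v^i(T)\|_\infty\le C\Theta_i(\alpha)$. Lemma A.2 now yields
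$$\sigma(t)\le C+C\int_t^T(s-t)^{-1/2}\big(1+\sigma(s)\big)\,\mathrm ds,$$
so that $\sigma\le C$. The hypotheses of Lemma A.3 hold, and therefore $\|v\|_r+\|\partial_tv\|_r\le C_r$ for all $r$.

*Passage to the limit.* Define
$$\bar v_N(t,x,m)=\int v^1(t,x,y_2,\dots,y_N)\,m(\mathrm dy_2)\cdots m(\mathrm dy_N).$$
By (B.1) and the law of large numbers, $\bar v_N\to U$ pointwise. The function $v^1$ is symmetric in $y_2,\dots,y_N$. Hence $\partial^\ell\bar v_N(t,x,m,y_1,\dots,y_\ell)$ equals $(N-1)\cdots(N-\ell)$ times an average of a mixed difference of $v^1$ in $\ell$ distinct variables, each moved from $0$ to the corresponding $y$. This mixed difference and each of its space derivatives are $O(N^{-\ell})$, and so are their time derivatives.

Every iterated space and flat derivative of $\bar v_N$ is thus bounded uniformly in $N$. It is also uniformly Lipschitz in all its arguments, the Lipschitz bound in $m$ coming from the next derivative. By the Arzelà–Ascoli theorem, all these derivatives converge uniformly along a subsequence. The identities defining them pass to the limit, so $U$ is smooth. ∎

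### B.2. Proof of Theorem 3.1

Take $\theta=e=\lambda$, so that $E_i(\alpha)=h+\sum_{j\in[\alpha]\cup\{i\}}\lambda_j$. Proposition 2.4 and (A.2) give $\|u\|_r\le K_r$, with $K_r$ independent of $\lambda$. By (2.3), the space derivatives of $\partial_tu$ are continuous too.

Apply (A.2) to (2.5). The first term contributes at most $C\lambda_i\Theta_i(\alpha)$ to $D^\alpha\mathcal N(u)^i$. The term of index $j$ contributes at most $C\lambda_j^2\Theta_{\{i,j\}}(\alpha)$. This equals $C\lambda_j\Theta_i(\alpha)$ if $j\in[\alpha]\setminus\{i\}$, and $C\lambda_j^2\Theta_i(\alpha)$ otherwise. Hence
$$\|\mathcal N(u)\|_{r,e}\le C_r.\tag{B.2}$$

Let $v$ be the maximal solution and $w=v-u$, so that $w(T)=0$. On any interval $[t_0,T]$ on which $\|w\|_2\le1$, Lemma A.4 with $r=2$ gives $\|w\|_{2,e}\le C_*$, for a constant $C_*\ge1$ independent of $\lambda$ and $t_0$. Since $E_i(\alpha)\le4\eta$ for $|\alpha|\le2$, we get $\|w\|_2\le4C_*\eta$.

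Set $\eta_0=1/(8C_*)$. If $\eta<\eta_0$, the bound $\|w\|_2\le1$ improves itself to $\|w\|_2\le1/2$. By continuity and the continuation criterion, $v$ exists on $[0,T]$ and $\|v\|_2\le K_2+1$.

Lemma A.3 now gives (3.1). Lemma A.4, applied at every order with (B.2), gives
$$\|w(t)\|_{r,e}\le C_r\sqrt{T-t}.\tag{B.3}$$
This implies (3.2), and (3.3) follows because $D_iu^i=D_xU+O(\lambda_i)$. ∎

### B.3. Proof of Theorem 3.3

Write $a=N$, $a'=N+1$, $p=\lambda'_a$ and $s=\lambda'_{a'}$. After relabelling, we may assume that $s\le p$.

We first show that the two merging players have close drifts when they are at the same point:
$$|b_{v'}^{a}-b_{v'}^{a'}|\le Cp\qquad\text{on }\{x_a=x_{a'}\}.\tag{B.4}$$
Let $\tilde v$ solve the game in which the weights of $a$ and $a'$ are exchanged. The two empirical measures differ by at most $2p$ in total variation. Take $\theta_a=\theta_{a'}=1$, $\theta_j=\lambda'_j$ for the other players, and $e_j=p$ for all $j$. By (2.1), the differences between the running costs and between the terminal costs of the two games are bounded in the norm $\|\cdot\|_{1,e}$. By (3.1), $\|v'\|_2$ and $\|\tilde v\|_2$ are bounded. Lemma A.4 with $r=1$ gives $|D_av'^a-D_a\tilde v^a|\le Cp$. By relabelling, $D_a\tilde v^a=D_{a'}v'^{a'}$ on $\{x_a=x_{a'}\}$. This proves (B.4).

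Now put $\hat u^i(t,\mathbf x)=v'^i(t,\mathbf x,x_a)$ for $i\le N$. On the diagonal the two games have the same empirical measure, so $\hat u(T)=v(T)$. Differentiating $\hat u$ in $x_a$ amounts to applying $D_a+D_{a'}$ to $v'$. Consequently $\|\hat u\|_1\le C$ for $\theta=\lambda$, the common noise term is unchanged, and $b_{\hat u}^j=b_{v'}^j$ for $j\ne a$. Moreover $b_{\hat u}^a=b_{v'}^a+O(s)$, by (3.1).

Subtracting the equation of $v'^i$, and using (3.1) and (B.4), we find for $i\ne a$ that
$$\mathcal N(\hat u)^i=-2\operatorname{Tr}D_aD_{a'}v'^i+(b_{\hat u}^a-b_{v'}^a)\cdot D_av'^i+(b_{\hat u}^a-b_{v'}^{a'})\cdot D_{a'}v'^i=O(ps).$$
For the merged player,
$$\mathcal N(\hat u)^a=-2\operatorname{Tr}D_aD_{a'}v'^a+H(x_a,D_av'^a+D_{a'}v'^a)-H(x_a,D_av'^a)-b_{v'}^{a'}\cdot D_{a'}v'^a=O(s).$$
Apply Lemma A.4 with $r=0$, $\theta=\lambda$, $e_a=s$ and $e_i=ps$ for $i\ne a$. Since $\lambda_a\le2p$, we have $E_i(0)\le4ps$ for $i\ne a$. Thus $|v^i-\hat u^i|\le Cps$. ∎

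### B.4. Proof of Theorem 3.5

Let $\varepsilon_N=\sum_{j>N}\lambda_j$ and $\lambda^N_j=\lambda_j/(1-\varepsilon_N)$ for $j\le N$. For large $N$ we have $\lambda^N_j\le2\lambda_j$ and $\eta(\lambda^N)<\eta_0$. Let $v^N$ be the corresponding solution, viewed as a family of functions on the compact space $[0,T]\times\mathbb T^{\mathbb N}$.

By (3.1) and Lemma A.3, each $D^\alpha v^{N,i}$ is Lipschitz in time. It is also Lipschitz in space for the metric
$$\sum_j\big(\lambda_j+\mathbf 1\{j\in[\alpha]\cup\{i\}\}\big)\operatorname{dist}(x_j,x_j'),$$
and both bounds are uniform in $N$. A diagonal subsequence therefore converges uniformly, together with all its space derivatives. The bounds (3.1)–(3.3) pass to the limit. By (3.1), the series in (2.2) are dominated uniformly in $N$. So we may pass to the limit in the equation integrated in time, and the limit solves (2.2).

Conversely, let $v$ be any solution in the stated class. Freeze the variables $x_j$ with $j>N$ at arbitrary values. The terms of (2.2) that involve derivatives in these variables sum to $O(\varepsilon_N)$. Replacing $\lambda$ by $\lambda^N$ changes the costs by $O(\varepsilon_N)$. Lemma A.4 with $r=0$, $\theta=\lambda^N$ and $e_j=\varepsilon_N$ gives $|v^i-v^{N,i}|\le C\varepsilon_N$ for $i\le N$. Hence $v^i=\lim_Nv^{N,i}$, which proves uniqueness. ∎

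## Appendix C. Proof of Proposition 4.2

The first term of $G$ is monotone because the cosine kernel is positive semidefinite. The second does not depend on $x$, so it contributes zero in (L). We have
$$D_mG(x,m,y)=2\pi\sin2\pi(x-y)-4\pi\int\sin2\pi(y-y')\,m(\mathrm dy').$$
At $t=T$ and $\mathbf x=\mathbf 0$, this gives $P=0$, $\operatorname{div}_xP=4\pi^2$ and $D^2_{mm}U=8\pi^2$. By (2.4),
$$\mathcal N(u)^i(T,\mathbf 0)=-8\pi^2(\lambda_i+h).$$
By (2.5) and continuity in time, $\mathcal N(u)^i(t,\mathbf 0)=-(8\pi^2+o(1))(\lambda_i+h)$ as $t\to T$, uniformly in $\lambda$ and $i$.

Let $w=v-u$ and take $\theta=e=\lambda$. By (B.3) with $r=2$, the terms of (A.8) that contain space derivatives of $w$ sum to at most $C\sqrt{T-t}\,(\lambda_i+h)$. Therefore
$$-\partial_tw^i(t,\mathbf 0)=\big(8\pi^2+o(1)\big)(\lambda_i+h),$$
again uniformly. Since $w(T)=0$, integrating over $[T-\tau,T]$ for a small fixed $\tau$ gives the claim. ∎
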